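\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\hslash}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Tropical disks from a Gaussian formula]{Tropical disks and theta functions from a Gaussian formula for Maurer--Cartan solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Ma and Young proved that the Maurer--Cartan element generated by the smoothed walls of a scattering diagram is a sum over tropical disks, and that it counts these disks in the semiclassical limit. We give a short proof. Completing a square expresses each term as a Gaussian bump form times a Gaussian distribution function, and the asymptotic statements are read off from this formula. We find that the Maurer--Cartan equation holds exactly, and that the weight of a tree is a single solid angle. Consistency of the limiting diagram and the descriptions of tropical and Hall algebra theta functions then follow by parallel transport.
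\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Scattering diagrams record the corrections used to glue a mirror manifold in the constructions of Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GS}. An initial diagram is made consistent by adding outgoing walls, and these walls count tropical disks with classical \cite{GPS} or refined \cite{FS1,Man} multiplicities. Following a proposal of Fukaya \cite{Fuk}, Chan--Leung--Ma \cite{CLM} recovered the added walls analytically. They smooth the initial walls by Gaussians of width $\sqrt\hp$, solve a Maurer--Cartan equation and let $\hp\to0$. Leung--Ma--Young \cite{LMY} extended this to all tropical Lie algebras and to walls in arbitrary position, with applications to theta functions and Hall algebras.

The proof in \cite{LMY} rests on a calculus of forms with asymptotic support \cite{CLM,CM}, which carries estimates through every product and every integration in the construction. We show that the construction can be evaluated in closed form instead. After that, the theorem needs little more than linear algebra and dominated convergence.

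\subsection*{Main results}

Let $M$ be a lattice of rank $r$. Let $\D_{in}$ be a scattering diagram in $M_\R$, with values in a tropical Lie algebra, whose walls are hyperplanes $\{\eta_i=0\}$ with automorphisms $\Theta_i$. Put
\[
\delta(\eta)=(\pi\hp)^{-1/2}e^{-\eta^2/\hp}\,d\eta,\qquad \Pi=-\sum_i\delta(\eta_i)\log\Theta_i .
\]
Let $\varPhi$ be the solution of Kuranishi's equation $\varPhi=\Pi-\frac12\bH[\varPhi,\varPhi]$, where the propagator $\bH$ integrates along rays. The following is the main theorem of Leung--Ma--Young \cite[Theorems 3.8 and 3.12]{LMY}, in a slightly stronger form.

\begin{theorem*}[See Theorem \ref{thm:main}]
The form $\varPhi$ satisfies the Maurer--Cartan equation for every $\hp$. Up to exponentially small terms,
\[
\varPhi=\sum_L\frac1{|\Aut(L)|}\,\alpha_L\,g_L ,
\]
where $L$ runs over the types of tropical disks, $g_L$ is the multiplicity, and $\alpha_L$ is a $1$-form with asymptotic support on the locus $P_L$ of stops. If $\dim P_L=r-1$, there is a constant $c_L\in(0,1]$ such that $\int_\varrho\alpha_L\to-c_L$ as $\hp\to0$, for every line $\varrho$ crossing the relative interior of $P_L$ positively. For a generically perturbed diagram, $c_L=1$.
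\end{theorem*}

In \cite{LMY} the equation is solved modulo terms which vanish with $\hp$, and the constant may vary among the cells of a subdivision of $P_L$.

The proof is based on the identity
\[
\alpha_L=-G\big(\ell/\sqrt\hp\big)\,\delta(\eta_L),\qquad P_L=\{\eta_L=0,\ \ell\ge0\}
\]
of Proposition \ref{prop:gauss}. Here $\eta_L$ and $\ell$ are affine, and $G$ is a Gaussian distribution function independent of $\hp$. This identity replaces the product, integration and pullback lemmas for asymptotic supports \cite[Lemmas 2.3--2.5]{LMY}. It also removes the need for homotopy operators attached to flags, truncated propagators, and the subdivision and Stokes argument for the constants. The proof occupies Sections \ref{sec:solution} and \ref{sec:count}, and takes only definitions from earlier work.

Several ingredients are not new. The recursion and the argument that it solves the Maurer--Cartan equation go back to Kuranishi \cite{Kur}. The expression of $\alpha_L$ as an integral over edge lengths, and the Jacobian in Lemma \ref{lem:det}, are due to Chan--Leung--Ma \cite[Lemmas 5.31 and 5.33]{CLM}; we reprove both. The constants appear as Gaussian integrals in the proof of \cite[Lemma 3.11]{LMY}. The closest later work is that of Filippini--Stoppa \cite{FS2}. Taking the theorem as given, they use the critical value and Hessian of the same quadratic exponent to obtain residue formulas for generically unfolded diagrams. Functions like $G$ are familiar as generalized error functions \cite{ABMP}. Our contribution is to evaluate the integral exactly, with no genericity assumption, and to derive the theorem from the result.

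Since $d+\varPhi$ is an ordinary flat connection, the other theorems stated in the introduction of \cite{LMY} also have short proofs. Parallel transport converges to the path ordered product, so the limiting diagram is consistent (Theorem \ref{thm:consistent}) and flat sections obey the wall-crossing formula (Theorem \ref{thm:wc}). The gauge-fixing analysis of \cite{CLM} is not needed. Theorem \ref{thm:theta} identifies the perturbative flat sections with sums over broken lines. Theorem \ref{thm:hall} treats acyclic quivers, without the assumption that the skew-symmetrized Euler form is non-degenerate.

\section{Scattering diagrams and tropical disks}\label{sec:setup}

This section fixes the setting, which is that of \cite[\S1]{LMY}. Let $N$ be the lattice dual to $M$, let $\sigma\subset M_\R$ be a strictly convex polyhedral cone, and put $M^+=(\sigma\cap M)\setminus\{0\}$. Write $m'<m$ if $m-m'\in M^+$. Only finitely many elements of $M^+$ lie below a given one, so we can argue by induction on $m$.

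\subsection{Tropical Lie algebras and scattering diagrams}

A graded complex Lie algebra $\fh=\bigoplus_{m\in M^+}\fh_m$ is \emph{tropical} if it has subspaces $\fh_{m,n}\subset\fh_m$, for $n\in N$ with $\langle m,n\rangle=0$, such that $\fh_{m,0}=0$, $\fh_{m,jn}=\fh_{m,n}$ for $j\ne0$, and
\begin{equation}\label{eq:tropical}
[\fh_{m_1,n_1},\fh_{m_2,n_2}]\subset\fh_{m_1+m_2,\ \langle m_2,n_1\rangle n_2-\langle m_1,n_2\rangle n_1}.
\end{equation}
Infinite sums are taken degree by degree. Working \emph{at a fixed order} means discarding the degrees which are sums of at least a given number of elements of $M^+$.

A \emph{wall} $(P,n,\Theta)$ consists of a rational polyhedron $P$ of dimension $r-1$ parallel to $n^\perp$, and an element $\Theta$ with $\log\Theta\in\prod_{j\ge1}\fh_{jm,n}$ for some $m\in M^+$. It is \emph{outgoing} if $P-\R_{\ge0}m\subset P$. A \emph{scattering diagram} is a collection of walls which is finite at each order. Its \emph{joints} are the boundaries of walls and the intersections of non-parallel walls.

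Let $\gamma$ be a path which avoids the joints, crosses walls transversally and has its ends off the walls. The \emph{path ordered product} $\Theta_\gamma$ is the product of the factors $\Theta^{\sgn\langle\gamma',n\rangle}$ over all crossings, with later crossings on the left. The diagram is \emph{consistent} if $\Theta_\gamma=1$ for all such loops.

Fix an \emph{initial diagram} $\D_{in}$ with walls $(\{\eta_i=0\},n_i,\Theta_i)$. Here $\eta_i$ is a rational affine function with $d\eta_i=n_i$, and $\log\Theta_i=\sum_{j\geq1}g_{ji}$ with $g_{ji}\in\fh_{jm_i,n_i}$.

\subsection{Tropical disks}

A \emph{labeled $k$-tree} $L$ is a rooted binary tree with $k$ leaves, each labeled by a pair $(i,j)$, taken up to isomorphism. Thus $L$ is either a leaf or a join $L_1\vee L_2$. For a leaf put $(m_L,n_L,g_L)=(jm_i,n_i,g_{ji})$. For a join put $m_L=m_{L_1}+m_{L_2}$, define its \emph{velocity} to be $v_L=-m_L$, and set
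\begin{equation}\label{eq:nL}
n_L=\iota_{v_L}(n_{L_1}\wedge n_{L_2}),\qquad g_L=[g_{L_1},g_{L_2}].
\end{equation}
We fix an order of the two branches at each join. Reversing it changes the signs of $n_L$ and $g_L$ together.

By \eqref{eq:tropical} we have $g_L\in\fh_{m_L,n_L}$, so $g_L=0$ if $n_L=0$. If $n_L\ne0$, then $n_{L_1}$ and $n_{L_2}$ are linearly independent and do not both vanish on $v_L$. In that case no join of $L$ has isomorphic branches, so $\Aut(L)$ is trivial.

Each of the $k-1$ joins emits an edge $e$ towards the root, and we write $v_e$ for its velocity. Place the root at $x\in M_\R$ and give these edges lengths $t_e\ge0$. The leaf $a$ is then attached at $x-\sum_{e\succ a}t_ev_e$, where $e\succ a$ means that $e$ lies between $a$ and the root. If $a$ has label $(i_a,j_a)$, put
\begin{equation}\label{eq:F}
F_a(t,x)=\eta_{i_a}\Big(x-\sum_{e\succ a}t_ev_e\Big),\qquad F(t,x)=(F_a)_a=Et+b(x)\in\R^k .
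\end{equation}
Here $E$ is a rational $k\times(k-1)$ matrix and $b$ is a rational affine map.

\begin{definition}
A \emph{tropical disk} of type $L$ with \emph{stop} $x$ is a pair $(t,x)$ with $t\ge0$ and $F(t,x)=0$. The set of stops is denoted by $P_L$.
\end{definition}

For a leaf, $P_L$ is its wall. For a join, $P_L=(P_{L_1}\cap P_{L_2})+\R_{\ge0}v_L$.

\begin{definition}\label{def:generic}
Adjoin commuting scalars $u_{is}$, $1\le s\le l$, with $u_{is}^2=0$. A \emph{perturbation} replaces the $i$th wall by translates indexed by the non-empty subsets $J\subset\{1,\dots,l\}$, with logarithms $(\#J)!\,g_{(\#J)i}\prod_{s\in J}u_{is}$. For a tree labeled by these walls, let $u_L$ be the product of the monomials at its leaves. The perturbation is \emph{generic} if, whenever $u_{L_1}u_{L_2}\ne0$ and $P_{L_1},P_{L_2}$ meet and have transversal affine spans, their intersection has codimension two and lies in the boundary of neither.
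\end{definition}

A perturbation is itself an initial diagram over the extended scalars, so it needs no separate treatment. Its multiplicities $g_L$ contain the factors $(\#J)!$ and $u_L$.

\begin{remark}
Our $n_L$ is $(-1)^{k-1}$ times the covector of \cite[Definition 1.14]{LMY}. This only fixes which crossings are called positive. For the input and propagator used there and here, it is the choice which makes the constants $c_L$ positive.
\end{remark}

\section{Closed form solution of the Maurer--Cartan equation}\label{sec:solution}

We recall the spaces of forms which appear in the statement of the theorem, and then compute $\varPhi$. Throughout, $0<\hp\le1$, and $c$, $C$, $C_j$ denote positive constants independent of $x$ and $\hp$.

\subsection{Forms with asymptotic support}

Consider $\hp$-dependent smooth forms whose derivatives are locally bounded by powers of $\hp^{-1}$. Such a form is \emph{negligible} on an open set if, near each point, there is a $c$ for which all its derivatives are $O(e^{-c/\hp})$.

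\begin{definition}[{\cite[Definitions 2.1, 2.2 and 2.7]{LMY}}]
Let $P$ be a closed rational polyhedron of codimension $q$. Take affine coordinates $(x',x'')$ in which its affine span is $x'=0$. A $q$-form lies in $\W^s_P$ if it is negligible off $P$, equals $h\,dx'_1\wedge\dots\wedge dx'_q$ near $P$ up to a negligible form, and locally satisfies
\begin{equation}\label{eq:moments}
\int|(x')^\beta|\,\sup_{x''}|\nabla^jh|\,dx'=O\big(\hp^{-(j+s-|\beta|-q)/2}\big)\qquad\text{for all }j,\beta .
\end{equation}
A $q$-form lies in $\W^s_q$ if it is a finite sum of elements of spaces $\W^s_P$, and its differential is a finite sum of elements of spaces $\W^{s+1}_{P'}$. The \emph{tropical dg Lie algebra} is given by $\hat{\mathcal H}^q=\prod_m(\W^q_q/\W^{q-1}_q)\otimes\fh_m$, with the operations induced from forms.
\end{definition}

Negligible forms vanish in $\hat{\mathcal H}^*$. We need only one test for membership in these spaces. The substitution $x'=\sqrt\hp\,y$ shows that \eqref{eq:moments} holds with $s=q$ whenever
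\begin{equation}\label{eq:test}
|\nabla^jh|\le C_j\,\hp^{-(j+q)/2}e^{-c|x'|^2/\hp}\qquad\text{for all }j.
\end{equation}

\subsection{The sum over trees}

For a vector $v$ and a form $\beta$, put
\[
\bH_v\beta(x)=\int_0^\infty(\iota_v\beta)(x-tv)\,dt .
\]
Say that $\beta$ \emph{decays along $v$} if, for fixed $\hp$, all its derivatives at $x-tv$ are $O(e^{-t})$ as $t\to\infty$, locally uniformly in $x$. For such $\beta$, Cartan's formula gives
\begin{equation}\label{eq:homotopy}
d\bH_v\beta+\bH_vd\beta=-\int_0^\infty\frac{\partial}{\partial t}\beta(x-tv)\,dt=\beta .
\end{equation}

The propagator $\bH$ of \cite[\S3.1.1]{LMY} acts as $\bH_{-m}$ in degree $m$. The equation
\begin{equation}\label{eq:kuranishi}
\varPhi=\Pi-\tfrac12\bH[\varPhi,\varPhi]
\end{equation}
determines $\varPhi$ degree by degree. Define
\begin{equation}\label{eq:alpha}
\alpha_L=-\delta(\eta_i)\ \text{ for a leaf }(i,j),\qquad \alpha_L=-\bH_{v_L}(\alpha_{L_1}\wedge\alpha_{L_2})\ \text{ for a join}.
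\end{equation}
We show next that these integrals converge. The solution of \eqref{eq:kuranishi} is then $\varPhi=\sum_L\alpha_Lg_L$, because for this sum
\begin{equation}\label{eq:bracket}
\tfrac12[\varPhi,\varPhi]=\sum_{L=L_1\vee L_2}(\alpha_{L_1}\wedge\alpha_{L_2})\,g_L .
\end{equation}
Indeed, each pair of distinct trees occurs twice in $[\varPhi,\varPhi]$, and the diagonal terms vanish.

\subsection{Completing the square}\label{sec:square}

Nothing in this subsection uses the Lie algebra or the relation $v_L=-m_L$. It applies in any vector space with a rational structure, for any rational velocities.

\begin{lemma}\label{lem:det}
There is a sign $\epsilon_L$ such that $\det(E\,|\,\partial_ub)=\epsilon_L\,n_L(u)$ for every vector $u$.
\end{lemma}

\begin{proof}
For a leaf, $b=\eta_i$. For a join with velocity $v$, equation \eqref{eq:F} gives
\[
(E\,|\,\partial_ub)=\begin{pmatrix}E_1&0&-\partial_vb_1&\partial_ub_1\\0&E_2&-\partial_vb_2&\partial_ub_2\end{pmatrix}.
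\]
In the Laplace expansion along the upper block of rows, a non-zero term uses all columns of $E_1$ and one of the last two columns. By induction the determinant is
\[
\pm\big(n_{L_1}(v)n_{L_2}(u)-n_{L_1}(u)n_{L_2}(v)\big)=\pm n_L(u).\qedhere
\]
\end{proof}

Suppose that $n_L\ne0$. By the lemma $E$ is injective, so its image is a hyperplane in $\R^k$. Put $\kappa=\det(E^TE)^{1/2}$. Write the orthogonal projection of $b(x)$ to this hyperplane as $-E\ell(x)$, and let
\[
\eta_L(x)=\epsilon_L\,\kappa^{-1}\det(E\,|\,b(x))
\]
be the signed distance from $b(x)$ to it. The maps $\ell=(\ell_e)_e$ and $\kappa\eta_L$ are affine and rational, and $n_L=\kappa\,d\eta_L$. By Pythagoras,
\begin{equation}\label{eq:square}
|F(t,x)|^2=|E(t-\ell(x))|^2+\eta_L(x)^2 .
\end{equation}
Let $\mu$ be the probability measure on $\R^{k-1}$ with density $\phi(y)=\kappa\,\pi^{-(k-1)/2}e^{-|Ey|^2}$, and let $G(z)=\mu\{y\le z\}$. Inequalities between vectors are componentwise. For a leaf, $\kappa=1$ and $G=1$.

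\begin{prop}\label{prop:gauss}
The integrals \eqref{eq:alpha} converge. If $n_L=0$, then $\alpha_L=0$. Otherwise
\begin{equation}\label{eq:gauss}
\alpha_L=-G\big(\ell/\sqrt\hp\big)\,\delta(\eta_L),\qquad P_L=\{\eta_L=0,\ \ell\ge0\},
\end{equation}
and the unique disk with stop $x\in P_L$ has edge lengths $\ell(x)$.
\end{prop}

\begin{proof}
The statements about disks follow from \eqref{eq:square}. For $n_L\ne0$, the same identity and the substitution $t=\ell(x)-\sqrt\hp\,y$ give
\[
\rho_L(x):=(\pi\hp)^{-k/2}\int_{t\ge0}e^{-|F(t,x)|^2/\hp}\,dt
=\frac{e^{-\eta_L(x)^2/\hp}}{\kappa\sqrt{\pi\hp}}\;G\big(\ell(x)/\sqrt\hp\big).
\]
Put $\rho_L=0$ if $n_L=0$. It remains to show that $\alpha_L=-\rho_Ln_L$, which is clear for a leaf. For a join, induction gives $\iota_{v_L}(\alpha_{L_1}\wedge\alpha_{L_2})=\rho_{L_1}\rho_{L_2}\,n_L$. This vanishes if $n_L=0$. Otherwise \eqref{eq:F} and Tonelli's theorem give $\int_0^\infty(\rho_{L_1}\rho_{L_2})(x-tv_L)\,dt=\rho_L(x)$.
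\end{proof}

Write $z=z_+-z_-$ for the decomposition of a vector into its positive and negative parts.

\begin{lemma}\label{lem:support}
Let $n_L\ne0$ and $P=\{\eta_L=0\}$. Then
\begin{equation}\label{eq:bound}
|\nabla^j\alpha_L|\le C_j\,\hp^{-(j+1)/2}\,e^{-c(\eta_L^2+|\ell_-|^2)/\hp}\qquad\text{for all }j.
\end{equation}
The form $\alpha_L$ is negligible off $P_L$ and lies in $\W^1_P\cap\W^1_1$. If $\dim P_L=r-1$, it lies in $\W^1_{P_L}$.
\end{lemma}

\begin{proof}
There is a $c$ for which every derivative of $\phi$ is $O(e^{-2c|y|^2})$. Since $y\le z$ implies $|y|\ge|z_-|$, we get
\[
\partial^\beta G(z)=\int_{y\le z}\partial^\beta\phi=O\big(e^{-c|z_-|^2}\big),\qquad
\partial^\beta\partial_eG(z)=\int_{y\le z,\ y_e=z_e}\partial^\beta\phi=O\big(e^{-cz_e^2}\big).
\]
The first estimate and \eqref{eq:gauss} give \eqref{eq:bound}. The continuous function $\eta_L^2+|\ell_-|^2$ vanishes only on $P_L$, so $\alpha_L$ is negligible elsewhere. Also \eqref{eq:bound} implies \eqref{eq:test} with $x'=\eta_L$. This proves the claims about $\W^1_P$ and $\W^1_{P_L}$. Finally,
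\[
d\alpha_L=-\hp^{-1/2}\sum_e(\partial_eG)\big(\ell/\sqrt\hp\big)\,d\ell_e\wedge\delta(\eta_L).
\]
A term vanishes unless $d\ell_e$ and $d\eta_L$ are independent. In that case the second estimate shows that it satisfies \eqref{eq:test} with $x'=(\ell_e,\eta_L)$. Hence $\alpha_L\in\W^1_1$.
\end{proof}

\subsection{The Maurer--Cartan equation}

\begin{prop}\label{prop:MC}
For every $\hp$ we have $d\varPhi+\frac12[\varPhi,\varPhi]=0$ as an identity of smooth forms.
\end{prop}

\begin{proof}
Let $\beta$ be the part of $\frac12[\varPhi,\varPhi]$ of degree $m$. It is a finite sum of terms of \eqref{eq:bracket}, and a non-zero term has $n_L\ne0$. For such a term one of $\eta_{L_1},\eta_{L_2}$ is non-constant in the direction $m$. So $\beta$ decays along $-m$, by \eqref{eq:bound}.

Assume that the equation holds in all degrees below $m$. Then
\[
d\beta=[d\varPhi,\varPhi]_m=-\tfrac12[[\varPhi,\varPhi],\varPhi]_m=0
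\]
by the Jacobi identity. Since $d\Pi=0$, equations \eqref{eq:kuranishi} and \eqref{eq:homotopy} give $d\varPhi_m=-d\bH_{-m}\beta=-\beta$.
\end{proof}

\section{Tropical counting and theta functions from the Gaussian formula}

\subsection{Tropical counting}\label{sec:count}

Suppose that $n_L\neq0$ and $\dim P_L=r-1$. Let $Z$ be the set of edges which have length zero in every disk of type $L$. For $e\in Z$ the affine function $\ell_e$ vanishes on the hyperplane $\{\eta_L=0\}$, so $\ell_e=\lambda_e\eta_L$ for a constant $\lambda_e$. For $e\notin Z$ it is non-negative and not identically zero on $P_L$, hence positive on the relative interior.

\begin{lemma}\label{lem:limit}
Let $\varrho$ be an oriented line or open segment which meets the relative interior of $P_L$ and satisfies $n_L(\varrho')>0$. Then $\int_\varrho\alpha_L\to-c_L$ as $\hp\to0$, where
\[
c_L=\frac1{\sqrt\pi}\int_\R\mu\{y: y_e\le\lambda_es\text{ for all }e\in Z\}\,e^{-s^2}\,ds\ \in(0,1].
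\]
In particular, $c_L=1$ if $Z=\emptyset$.
\end{lemma}

\begin{proof}
Let $x$ be the crossing point. Parametrize $\varrho$ as $x+\sqrt\hp\,su$, with $d\eta_L(u)=1$. By \eqref{eq:gauss}, the pullback of $\alpha_L$ is
\[
-\pi^{-1/2}\,G\big(\ell(x)/\sqrt\hp+s\,d\ell(u)\big)\,e^{-s^2}\,ds .
\]
As $\hp\to0$ the range of $s$ exhausts $\R$. The $e$th argument of $G$ equals $\lambda_es$ if $e\in Z$, and tends to $+\infty$ otherwise. Since $0\le G\le1$, dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:generic}
For a generic perturbation, let $n_L\ne0$, $u_L\ne0$ and $P_L\ne\emptyset$. Then $\dim P_L=r-1$ and $Z=\emptyset$.
\end{lemma}

\begin{proof}
This is clear for a leaf. For a join, it holds for $L_1$ and $L_2$ by induction, and their normals are independent. By genericity, $P_{L_1}\cap P_{L_2}$ has dimension $r-2$ and contains a relative interior point of each $P_{L_j}$. The midpoint $y$ of these two points is relatively interior to both. So the disks of types $L_1$ and $L_2$ with stop $y$ have positive edge lengths, and so does the disk of type $L$ with stop $y+v_L$. Thus $Z=\emptyset$. Since $v_L$ is not tangent to $P_{L_1}\cap P_{L_2}$, we have $\dim P_L=r-1$.
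\end{proof}

For perturbed diagrams, \cite{LMY} defines $P_L$ using the closure of the set of disks with positive edge lengths. By convexity, one such disk makes that set dense among all disks. So the same induction shows that the two definitions agree.

\begin{theorem}\label{thm:main}
The solution $\varPhi$ of \eqref{eq:kuranishi} satisfies the Maurer--Cartan equation exactly and defines a Maurer--Cartan element of $\hat{\mathcal H}^*$. In $\hat{\mathcal H}^1$,
\[
\varPhi=\sum_{L:\ n_L\ne0,\ P_L\ne\emptyset}\frac1{|\Aut(L)|}\,\alpha_L\,g_L .
\]
For each $L$ in this sum the following hold.
\begin{enumerate}
\item The form $\alpha_L$ is negligible off $P_L$. It lies in $\W^1_P\cap\W^1_1$, where $P\supset P_L$ is the hyperplane normal to $n_L$.
\item If $\dim P_L=r-1$, then $\alpha_L\in\W^1_{P_L}$. Moreover, $\lim_{\hp\to0}\int_\varrho\alpha_L=-c_L$ for every line or open segment $\varrho$ crossing the relative interior of $P_L$ positively, where $c_L\in(0,1]$ depends only on $L$.
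\item If $\D_{in}$ is a generic perturbation and $u_L\ne0$, then $\dim P_L=r-1$ and $c_L=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:support} the coefficients of $\varPhi=\sum_L\alpha_Lg_L$ lie in $\W^1_1$, and the equation is Proposition \ref{prop:MC}. The terms with $n_L=0$ vanish, those with $P_L=\emptyset$ are negligible, and the others have $|\Aut(L)|=1$. Statements (1)--(3) are Lemmas \ref{lem:support}, \ref{lem:limit} and \ref{lem:generic}.
\end{proof}

\begin{remark}
The number $c_L$ is the normalized solid angle of the cone $\{y_e\le\lambda_es,\ e\in Z\}$ for the metric $s^2+|Ey|^2$. For example, $c_L=\frac12$ when exactly one edge is contracted.
\end{remark}

\subsection{Consistency from parallel transport}

Let $\D(\varPhi)$ be the diagram with a wall $(P_L,n_L,\exp(c_Lg_L))$ for each $L$ with $n_L\ne0$ and $\dim P_L=r-1$. The leaves reproduce $\D_{in}$, and all other walls are outgoing.

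Work at a fixed order. Only finitely many trees contribute, and their multiplicities generate a finite-dimensional nilpotent Lie algebra, which we realize by strictly triangular matrices. Let $T_\gamma$ be parallel transport for $d+\varPhi$, defined by $T'=-\varPhi(\gamma')T$ and $T(0)=1$. It is a finite sum of iterated integrals of $\gamma^*\varPhi$. Hence it is a Lipschitz function of $\gamma^*\varPhi$ on bounded subsets of $L^1$.

Call a polygonal path \emph{good} if its vertices lie off the hyperplanes $\{\eta_L=0\}$, and it avoids both the intersections of distinct such hyperplanes and the faces of the $P_L$ of dimension less than $r-1$. Any path for which $\Theta_\gamma$ is defined becomes good after a small deformation which preserves $\Theta_\gamma$.

\begin{theorem}\label{thm:consistent}
For every good path, $T_\gamma\to\Theta_\gamma$ as $\hp\to0$. Consequently $\D(\varPhi)$ is consistent.
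\end{theorem}

\begin{proof}
We may assume that $\gamma$ is a segment which meets the hyperplanes in at most one point $x$. By \eqref{eq:gauss}, each $\gamma^*\alpha_L$ has $L^1$ norm at most $1$. By \eqref{eq:bound}, this norm tends to zero unless $x\in P_L$, so the other trees can be discarded. The remaining trees have parallel normals, so their multiplicities commute by \eqref{eq:tropical}. Their transport is $\exp(-\sum_Lg_L\int_\gamma\alpha_L)$, which tends to $\Theta_\gamma$ by Lemma \ref{lem:limit}.

The connection is flat and $M_\R$ is simply connected. So $T_\gamma=1$ for every loop and every $\hp$.
\end{proof}

\subsection{Theta functions as flat sections}

Let $A=\bigoplus_{m\in M}A_m$ be a graded $\fh$-module with $\fh_{m',n}\cdot A_m=0$ whenever $\langle m,n\rangle=0$. The algebras of \cite[\S1.1]{LMY} are of this kind. A \emph{flat section} in the sense of \cite{LMY} is an $A$-valued function $s$ with coefficients in $\W^0_0$ such that $ds+\varPhi s$ has coefficients in $\W^0_1$. Call a point \emph{generic} if it lies on no rational affine hyperplane.

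\begin{theorem}\label{thm:wc}
Let $s$ be a flat section, and let $\gamma$ be a path between generic points $Q$ and $Q'$ for which $\Theta_\gamma$ is defined. Then $s(Q')-\Theta_\gamma\,s(Q)\to0$ as $\hp\to0$.
\end{theorem}

\begin{proof}
Fix an order and make $\gamma$ good. By \eqref{eq:moments} with $j=0$ and $\beta=0$, the value $s(Q)$ is bounded and $\gamma^*(ds+\varPhi s)$ has $L^1$ norm $O(\sqrt\hp)$. Variation of constants gives $s(Q')-T_\gamma s(Q)=O(\sqrt\hp)$. Now apply Theorem \ref{thm:consistent}.
\end{proof}

In particular, at each order the generic values of $s$ on a chamber agree asymptotically. This common value is the section $s_Q$ of \cite[Theorem 3.15]{LMY}.

Fix $m_0\ne0$ and $z\in A_{m_0}$. Adding $z$ to the input of \eqref{eq:kuranishi}, in the square zero extension of $\fh$ by $A$, gives the solution $\varPhi+\theta$, where
\begin{equation}\label{eq:theta}
\theta=z-\bH(\varPhi\,\theta).
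\end{equation}
Write $\theta_m$ for the component of $\theta$ in $A_m$.

\begin{lemma}\label{lem:theta}
The function $\theta$ is well defined, $|\nabla^j\theta_m|\le C_j\hp^{-j/2}$, and $d\theta+\varPhi\theta=0$. In particular, $\theta$ is a flat section.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $\theta_{m_0}=z$. The form $\beta=(\varPhi\theta)_m$ is a finite sum of terms $\alpha_L\,g_L\theta_{m-m_L}$. Such a term vanishes unless $\langle m,n_L\rangle=\langle m-m_L,n_L\rangle\ne0$. So, by \eqref{eq:bound}, $\beta$ decays along $-m$, and integration gains a factor $\sqrt\hp$. This gives the bound on $\theta_m=-\bH_{-m}\beta$. By induction,
\[
d\beta=\big((d\varPhi+\tfrac12[\varPhi,\varPhi])\theta\big)_m=0,
\]
so $d\theta_m=-\beta$ by \eqref{eq:homotopy}. Finally, \eqref{eq:test} applies to $\theta_m$ and to each term of $\beta$, so the coefficients of $\theta$ lie in $\W^0_0$.
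\end{proof}

A \emph{broken line} \cite{CPS,Man} is a piecewise linear path which comes from infinity, avoids the joints and has finitely many pieces. Each piece carries a label $a\in A_m$, with $m\ne0$, and has velocity $-m$. The first label is $z$. Bends occur on walls. If $\Theta$ is the factor of the crossing, the label after a bend is a homogeneous component of $\Theta a-a$. The theta function $\vartheta_Q$ is the sum of the final labels of the broken lines ending at $Q$.

\begin{theorem}\label{thm:theta}
For generic $Q$ we have $\lim_{\hp\to0}\theta(Q)=\vartheta_Q$.
\end{theorem}

\begin{proof}
Both sides vanish in degree $0$. For $m\ne0$, call $(x,m)$ \emph{general} if $x$ lies on no rational hyperplane parallel to $m$. Then each point of $x+\R m$ lies on at most one rational hyperplane. Indeed, given two, a rational combination of their equations would be constant along $m$ and vanish at $x$.

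Let $\vartheta_m(x)$ be the sum of the final labels of the broken lines which arrive at $x$ with velocity $-m$. We claim that $\theta_m(x+\varepsilon m)\to\vartheta_m(x)$ as $\hp\to0$, for general $(x,m)$ and small generic $\varepsilon>0$. With $x=Q$, the claim and Theorem \ref{thm:wc} give the result.

The claim is clear for $m=m_0$, so let $m>m_0$. Only finitely many walls matter in this degree. Let $x_1,\dots,x_q$ be the points where the ray $x+\R_{>0}m$ meets them, and let $\Theta_{(j)}$ be the factor for crossing at $x_j$ with velocity $-m$. At a point far out on the ray, $\theta_m\to0$ by \eqref{eq:theta} and \eqref{eq:bound}. Moving inwards and applying Theorem \ref{thm:wc} at each crossing, we get
\[
\theta_m(x+\varepsilon m)=\sum_j\sum_{m'<m}\big(\Theta_{(j)}\,\theta_{m'}(x_j+\varepsilon m)\big)_m+o(1).
\]
In a non-zero term, $m-m'$ is parallel to the wall at $x_j$. So $(x_j,m')$ is general, and $x_j+\varepsilon m'$ lies on the same side of that wall as $x_j+\varepsilon m$. By induction the term tends to $(\Theta_{(j)}\vartheta_{m'}(x_j))_m$. The resulting sum is $\vartheta_m(x)$, with the broken lines sorted by their last bend.
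\end{proof}

\subsection{Hall algebra scattering diagrams for acyclic quivers}

In the construction of $\varPhi$ and $\theta$, the tropical condition served only to prove decay. For acyclic quivers an inequality from \cite[\S3.4]{LMY} takes its place.

Let $f_1,\dots,f_r$ be a basis of $M$ spanning $\sigma$. Let $\omega$ be an integral skew form with $\omega(f_i,f_{i'})\le0$ for $i<i'$, and define $p:M\to N$ by $\langle m',p(m)\rangle=\omega(m',m)$. We now work in $N_\R$, with initial walls $\eta_i=\langle f_i,\cdot\rangle$ and $g_{ji}\in\fh_{jf_i}$, where $\fh$ need not be tropical. Fix $n\in N$ with all $\langle f_i,n\rangle\ge0$, and an element $z=z^n$ of degree zero in a graded $\fh$-module $A$. Assume that
\begin{equation}\label{eq:commute}
[g_{ji},g_{j'i'}]=0\ \text{ if }\omega(f_i,f_{i'})=0,\qquad g_{ji}\,z=0\ \text{ if }\langle f_i,n\rangle=0 .
\end{equation}
This holds for the Hall--Lie algebra of a quiver whose arrows increase the vertex number. There $\omega$ is the skew-symmetrized Euler form, and $\Theta_i$ is the class $1_i$ of the representations supported at $i$, or its inverse. The propagator uses the velocity $v=-p(m)$ on $\fh_m$ and $v=-p(m)-n$ on $A_m$. Section \ref{sec:square} and Lemma \ref{lem:limit} apply unchanged.

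Let $m^{>i}$ be obtained from $m$ by setting its first $i$ coordinates to zero, and put
\[
w_m(x)=\max_{0\le i\le r}\langle m^{>i},x\rangle\ge0 .
\]
Then $w_{m+m'}\le w_m+w_{m'}$. Since $\langle m^{>i},-p(m)\rangle=\omega(m-m^{>i},m^{>i})\le0$, both velocities satisfy $\langle m^{>i},v\rangle\le0$. So $w_m(x-tv)$ is non-decreasing in $t$.

\begin{lemma}\label{lem:hall}
Proposition \ref{prop:MC} and Lemma \ref{lem:theta} hold in this setting. Moreover, $w_{m_L}=0$ on $P_L$, and $|\nabla^j\theta_m|\le C_j\hp^{-j/2}e^{-cw_m^2/\hp}$.
\end{lemma}

\begin{proof}
Let $m_e$ be the degree of the subtree which emits $e$. For $t\ge0$, equation \eqref{eq:F} gives
\[
\sum_{a:\ i_a>i}j_aF_a(t,x)=\langle m_L^{>i},x\rangle-\sum_et_e\langle m_e^{>i},v_e\rangle\ge\langle m_L^{>i},x\rangle .
\]
Hence $w_{m_L}(x)\le C|F(t,x)|$, and $w_{m_L}$ vanishes on $P_L$. Taking $t=\ell_+(x)$ in \eqref{eq:square} shows that, after decreasing $c$, the bound \eqref{eq:bound} holds with an extra factor $e^{-cw_{m_L}^2/\hp}$.

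The bound on $\theta_m$ follows by induction. Indeed, $\bH$ annihilates the terms of $(\varPhi\theta)_m$ with $n_L(v)=0$. In the other terms we integrate the Gaussian in $\eta_L$, using the subadditivity and monotonicity of $w$.

It follows that, for fixed $\hp$, all derivatives of $[\varPhi,\varPhi]_m$ and $(\varPhi\theta)_m$ are $O(e^{-cw_m^2/\hp})$. Each of these forms therefore decays along its velocity $v$, unless $\langle m^{>i},v\rangle=0$ for all $i$. For $v=-p(m)$, this exception forces $\omega$ to vanish on the basis vectors which occur in $m$, so $[\varPhi,\varPhi]_m=0$ by \eqref{eq:commute}. For $v=-p(m)-n$, it forces $\langle m,n\rangle=0$, so $(\varPhi\theta)_m=0$ by \eqref{eq:commute}. Decay thus holds in all cases, and the earlier proofs apply.
\end{proof}

Iterating \eqref{eq:theta} gives $\theta=\sum_J\alpha_Ja_J$, a sum over \emph{marked trees}. Such a tree is either the marked leaf, with $(\alpha_J,a_J)=(1,z)$, or a join $L\vee J'$, with $\alpha_J=-\bH(\alpha_L\alpha_{J'})$ and $a_J=g_La_{J'}$. Its locus of stops $P_J$ is defined as before, with no condition at the marked leaf. If $\alpha_J\neq0$, then $\Aut(J)$ is trivial.

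To locate $\alpha_J$, pass to $N_\R\times\R$, with new coordinate $y$ and the same velocities, and label the marked leaf by the wall $y=0$. This is analogous to framing a quiver. The resulting labeled tree has form $-\alpha_J\,\delta(y)$ and stops $P_J\times\{0\}$. So $\alpha_J$ is negligible off $P_J$, by Lemma \ref{lem:support}.

It remains to define the walls. Since $\langle m,p(m)\rangle=0$, induction in \eqref{eq:nL} shows that $n_L$ is a multiple of $m_L$. So $P_L$ is a cone in $m_L^\perp$ when $n_L\ne0$. The multiplicities on one hyperplane need no longer commute. However, the rescaled forms in the proof of Lemma \ref{lem:limit} converge in $L^1(\R)$. The transport across a good crossing therefore still has a limit, which depends only on the side of approach and on which $P_L$ contain the crossing point. These limits are the wall-crossing automorphisms of $\D(\varPhi)$. This agrees with \cite[Definition 3.26]{LMY}, because the trivializing gauge used there is parallel transport. Theorems \ref{thm:consistent} and \ref{thm:wc} then hold as before.

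\begin{theorem}\label{thm:hall}
In this setting $\varPhi$ is a Maurer--Cartan element and $\theta$ is a flat section. Up to negligible terms,
\[
\varPhi=\sum_{P_L\ne\emptyset}\frac{\alpha_Lg_L}{|\Aut(L)|},\qquad\theta=\sum_{P_J\ne\emptyset}\frac{\alpha_Ja_J}{|\Aut(J)|},
\]
and the non-zero $\alpha_L$ satisfy (1) and (2) of Theorem \ref{thm:main}. The diagram $\D(\varPhi)$ is consistent, and its path ordered product from the negative to the positive orthant is $\Theta_1\cdots\Theta_r$. For generic $Q$ we have $\lim_{\hp\to0}\theta(Q)=\Theta_\gamma(z^n)$, where $\gamma$ runs from the positive orthant to $Q$.
\end{theorem}

\begin{proof}
Only the product and the limit remain to be computed. Join the two orthants by a segment in the region $\eta_1<\dots<\eta_r$. Suppose that a point $x$ of this region lies in $m^\perp$, where $m\in M^+$ involves at least two basis vectors, the first being $f_i$. Then $\eta_i(x)<0$, so $\langle m^{>i},x\rangle>0$ and $w_m(x)>0$. A join whose degree involves only one basis vector has $n_L=0$. By Lemma \ref{lem:hall}, the segment therefore meets only the initial walls. It crosses them in the order $r,\dots,1$, which gives the product.

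On the open positive orthant, $w_m>0$ for all $m\in M^+$. So $\theta\to z^n$ there, by Lemma \ref{lem:hall}, and Theorem \ref{thm:wc} gives the limit at $Q$.
\end{proof}

A consistent diagram of this kind is determined up to equivalence by its product between the two orthants \cite[\S3]{Bri}, and $\Theta_\gamma(z^n)$ is by definition its theta function \cite[\S10.5]{Bri}. Bridgeland orients crossings from the positive side to the negative side. In our convention his Hall algebra diagram is therefore the case $\Theta_i=1_i^{-1}$, where the product in his direction is $1_r\cdots1_1$, the class of all representations.

\begin{thebibliography}{99}

\bibitem{ABMP} S. Alexandrov, S. Banerjee, J. Manschot and B. Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. 24 (2018); arXiv:1606.05495.

\bibitem{Bri} T. Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017); arXiv:1603.00416.

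\bibitem{CPS} M. Carl, M. Pumperla and B. Siebert, \emph{A tropical view on Landau--Ginzburg models}, preprint, 2010.

\bibitem{CLM} K. Chan, N. C. Leung and Z. N. Ma, \emph{Scattering diagrams from asymptotic analysis on Maurer--Cartan equations}, J. Eur. Math. Soc. 24 (2022), 773--849; arXiv:1807.08145.

\bibitem{CM} K. Chan and Z. N. Ma, \emph{Tropical counting from asymptotic analysis on Maurer--Cartan equations}, arXiv:1807.08159.

\bibitem{FS1} S. A. Filippini and J. Stoppa, \emph{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. 151 (2015).

\bibitem{FS2} S. A. Filippini and J. Stoppa, \emph{Scattering diagrams and Jeffrey--Kirwan residues}, arXiv:2312.03500.

\bibitem{Fuk} K. Fukaya, \emph{Multivalued Morse theory, asymptotic analysis and mirror symmetry}, in Graphs and Patterns in Mathematics and Theoretical Physics, Proc. Sympos. Pure Math. 73, 2005.

\bibitem{GPS} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).

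\bibitem{GS} M. Gross and B. Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. (2) 174 (2011).

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The Unity of Mathematics, Progr. Math. 244, 2006.

\bibitem{Kur} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

\bibitem{LMY} N. C. Leung, Z. N. Ma and M. B. Young, \emph{Refined scattering diagrams and theta functions from asymptotic analysis of Maurer--Cartan equations}, arXiv:1902.05765. Statement numbers refer to the arXiv version.

\bibitem{Man} T. Mandel, \emph{Scattering diagrams, theta functions, and refined tropical curve counts}, J. Lond. Math. Soc. (2) 104 (2021).

\end{thebibliography}

\end{document}
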